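\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\CI}{{\mathcal C}^\infty}
\newcommand{\CIc}{{\mathcal C}^\infty_{\mathrm c}}
\newcommand{\cO}{\mathcal O}
\newcommand{\WFh}{\mathrm{WF}_h}
\newcommand{\sH}{\mathsf H}
\newcommand{\Psih}{\Psi_h}
\newcommand{\normiso}{\mathcal H_{h,\Gamma}}

\begin{document}

\title[A short proof of non-trapping estimates]{A short proof of the non-trapping estimates near normally hyperbolic trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

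\begin{abstract}
We give a short proof of the lossless semiclassical estimate of Hintz and Vasy at a normally hyperbolic trapped set. It consists of one inequality for the commutator with a cutoff, used twice, and the uncertainty principle. Only principal symbols enter, and no a priori resolvent bound is needed.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the estimate
\[
  \|u\|_{\normiso}\leq Ch^{-1}\|P_h(z)u\|_{\normiso^*}
\]
of Hintz and Vasy \cite[Theorem~1.1]{HV} for semiclassical operators with normally hyperbolic trapping. The power of $h$ is the non-trapping one. The trapping shows only in the norm of $\normiso$, which degenerates at the trapped set. We do not discuss the b-analogue in \cite[\S3]{HV}.

The setting is that of \cite{HV,WZ}. Let $X$ be a closed manifold, and let $P_h(z)\in\Psih^m(X)$, $m\geq0$, be smooth in $z$ and elliptic at fiber infinity. For real $z$ its principal symbol is $p-iw$, where $p$ is real and $w\geq0$ is the complex absorption, and it is formally self-adjoint microlocally near the trapped set $\Gamma$. At energies near $0$, a bicharacteristic of $p$ outside $\Gamma$ reaches $\{w>0\}$ in at least one time direction; in a direction in which it does not, it tends to $\Gamma$. The points tending to $\Gamma$ in backward time form $\Gamma_+$, and those doing so in forward time form $\Gamma_-$. These sets are assumed to be smooth hypersurfaces with transversal, symplectic intersection $\Gamma$, and the flow is assumed to be hyperbolic normally to $\Gamma$.

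Wunsch and Zworski \cite{WZ} used an escape function in an exotic symbol class to prove, for real $z$,
\begin{equation}\label{eq:log}
  \|u\|\leq Ch^{-1}\log(1/h)\|P_h(z)u\|,
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm. The logarithm cannot be removed, by Bony, Burq and Ramond \cite{BBR}. Datchev and Vasy \cite{DV1,DV2} showed that, given a polynomial resolvent bound, the loss disappears between cutoffs microsupported away from $\Gamma$. The theorem of Hintz and Vasy only asks the principal symbols of the cutoffs to vanish on $\Gamma$.

To state it, take self-adjoint, compactly microlocalized operators $Q_\pm$ whose principal symbols $\phi_\pm$ are defining functions of $\Gamma_\pm$ in a neighborhood $O$ of $\Gamma$. Take also $Q_0\in\Psih^0(X)$, elliptic outside $O$, with $\WFh'(Q_0)\cap\Gamma=\emptyset$. The \emph{normally isotropic} norm and its dual are
\begin{gather*}
  \|u\|_{\normiso}^2=\|Q_0u\|^2+\|Q_+u\|^2+\|Q_-u\|^2+h\|u\|^2,\\
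  \|f\|_{\normiso^*}=\sup\{|\la f,u\ra|\colon\|u\|_{\normiso}\leq1\}.
\end{gather*}

\begin{thm}[Hintz--Vasy]\label{thm:main}
Fix $C_0>0$, and let $P=P_h(z)$ with $|\im z|\leq C_0h^2$. There are $C,h_0>0$ such that for $0<h<h_0$ and $u\in\CI(X)$,
\begin{equation}\label{eq:main}
  \|u\|_{\normiso}\leq Ch^{-1}\|Pu\|_{\normiso^*}.
\end{equation}
In particular, after increasing $C$,
\begin{equation}\label{eq:weak}
  \|Q_+u\|+\|Q_-u\|\leq Ch^{-1}\|Pu\|_{\normiso^*}+Ch^{1/2}\|u\|.
\end{equation}
\end{thm}

The difficulty is that a commutator estimate based on principal symbols leaves an error $Ch\|u\|^2$, as does $\im z$. This is as large as the last term of $\|u\|_{\normiso}^2$, so it cannot be absorbed. Hintz and Vasy construct a commutant from a flat function of $\phi_+^2-\phi_-^2$ and write its commutator in terms of squares, which gives \eqref{eq:weak}. To reach \eqref{eq:main} they either invoke \eqref{eq:log}, or repeat the computation in the Weyl calculus, keeping the subprincipal terms.

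We need neither device, and our commutant is a product of monotone cutoffs. Put
\begin{equation}\label{eq:Nr}
  N=\|u\|_{\normiso},\qquad r=h^{-1}\|Pu\|_{\normiso^*}+h^{1/2}N.
\end{equation}
Leaving out cutoffs and terms of size $r^2$, the proof reads
\[
  \|Q_+u\|\lesssim r,\qquad
  h\|u\|^2\lesssim\|Q_+u\|\,\|Q_-u\|\lesssim rN,\qquad
  \|Q_-u\|^2\lesssim rN+h\|u\|^2.
\]
The outer two estimates are the same commutator inequality, applied to $Q_+u$ and to $u$. The middle one is the uncertainty principle. It makes the error $h\|u\|^2$ harmless before we meet it.

The ingredients have all appeared before. That $Q_+u$ solves a damped equation is an idea of Dyatlov \cite{Dy16}, used also by Hintz \cite{Hi} and Amar \cite{Am}. Dyatlov and Hintz go on to propagate along $\sH_{\phi_+}$ and to compare the mass of $u$ at different distances from $\Gamma$, obtaining estimates with loss. Cutoffs decreasing along $\Gamma_+$ are the commutants of \cite{DV1,DV2}. The commutator $i[Q_+,Q_-]$ is used in \cite{HV} to bound $h\|u\|^2$ near $\Gamma$ by the sum $\|Q_+u\|^2+\|Q_-u\|^2$. Our contribution is to keep the product instead, so that Dyatlov's bound on one factor closes the argument.

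\section{The semiclassical estimate near the real line}

\subsection{Notation and standard facts}

We fix $\re z$; the symbols $p,w$ refer to this value. We write $\lesssim$ for an inequality with a constant independent of $h$, of $\im z$ and of the functions estimated. The inner product $\la\cdot,\cdot\ra$ is linear in its first argument. The analytic facts below are in \cite[Appendix~E]{DZ}.

\begin{itemize}[leftmargin=0.8cm]
\item The \emph{characteristic set} $\Sigma=\{p=w=0\}$ is compact. So is $K=\Gamma\cap p^{-1}(0)\subset\Sigma$, which is invariant under the flow $\Phi_t$ of $\sH_p$. By assumption, a backward bicharacteristic from $\Sigma$ either meets $\{w>0\}$, or lies in $\Gamma_+\cap\Sigma$ and tends to $K$.

\item Elements of $\Psih^0(X)$ are uniformly bounded on $L^2$, and two with the same principal symbol differ by $\cO(h)$ in norm. If $A,B$ have principal symbols $a,b$, then $\frac ih[A,B]$ has principal symbol $\sH_ab=\{a,b\}$.

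\item If $A\in\Psih^0(X)$ is elliptic on $K$, there is a \emph{microlocal parametrix}: $\Id=ZA+S$ with $Z,S\in\Psih^0(X)$ and $\WFh'(S)\cap K=\emptyset$.

\item If $B\in\Psih^0(X)$ has non-negative principal symbol, the \emph{sharp G\aa rding inequality} gives $\re\la Bv,v\ra\geq-Ch\|v\|^2$.

\item Let $B,B'\in\Psih^0(X)$. Suppose that the backward bicharacteristic from each point of $\WFh'(B)\cap\Sigma$ meets $\{w>0\}$ or the elliptic set of $B'$. Then \emph{elliptic regularity} and \emph{propagation of singularities} \cite[Theorems~E.33 and~E.47]{DZ} give\footnote{The behavior of $P$ far from $K$, in particular at fiber infinity, matters only through this estimate.}
\begin{equation}\label{eq:prop}
  \|Bu\|\lesssim h^{-1}\|Pu\|+\|B'u\|+h\|u\|.
\end{equation}
\end{itemize}

\subsection{The setup in detail and proof of the theorem}

As in \cite{HV}, normal hyperbolicity is used in the following form: on an open set $U$ with $K\subset U\Subset O$,
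\begin{equation}\label{eq:nh}
  \sH_p\phi_\pm=\mp c_\pm\phi_\pm,\qquad c_\pm\geq c,\qquad |\{\phi_+,\phi_-\}|\geq c,
\end{equation}
with $c_\pm$ smooth and $c>0$ constant. This is arranged by multiplying $\phi_\pm$ by positive functions \cite[Lemma~4.1]{WZ}, \cite[Lemma~5.1]{Dy15}.\footnote{Here is the argument. The bracket does not vanish on $K$ because $\Gamma$ is symplectic, and smooth $c_\pm$ exist because $\Gamma_\pm$ are invariant. Thus $\phi_\pm\circ\Phi_T=e^{\mp T\bar c_\pm}\phi_\pm$ near $K$, where $\bar c_\pm=T^{-1}\int_0^Tc_\pm\circ\Phi_t\,dt$. Differentiating this at $K$ in the contracting, resp.\ expanding, normal direction shows that $\bar c_\pm>0$ on $K$ for large $T$. Take real $f_\pm\in\CIc(O)$ equal to $\int_0^T(1-t/T)\,c_\pm\circ\Phi_t\,dt$ near $K$. There $\sH_pf_\pm=\bar c_\pm-c_\pm$, so passing to $e^{\mp f_\pm}\phi_\pm$ replaces $c_\pm$ by $\bar c_\pm$.} Doing so changes $Q_\pm$ by elliptic factors modulo $\cO(h)$, and so replaces the norms by equivalent ones. Since $P-P_h(\re z)=\cO(h^2)$, we may also assume that $w=0$ on $U$ and that $P-P^*=\cO(h^2)$ microlocally on $U$.

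We need two properties of the norms. First, $\|u\|_{\normiso}\lesssim\|u\|$, and hence $\|f\|\lesssim\|f\|_{\normiso^*}$. Second, every $B\in\Psih^0(X)$ is uniformly bounded on $\normiso$, because its commutators with $Q_0,Q_\pm$ are $\cO(h)$. In the notation \eqref{eq:Nr} we therefore have
\begin{equation}\label{eq:small}
  h^{-1}\|Pu\|+h\|u\|+h^{1/2}\|Q_+u\|\lesssim r,\qquad h^{-1}|\la Pu,Bu\ra|\lesssim rN.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to show that
\begin{equation}\label{eq:goal}
  N^2\lesssim rN+r^2.
\end{equation}
Indeed, this gives $N\lesssim r$, and for small $h$ the term $h^{1/2}N$ in $r$ is absorbed on the left.

Let $\chi\in\CIc([0,\infty))$ be non-increasing and equal to $1$ near $0$, and on $U$ set
\[
  a=e^{-\phi_-^2}\,\chi(\phi_-^2)\,\chi(\phi_+^2+p^2).
\]
Then $a=1$ on $K$. As $\phi_+,\phi_-,p$ have no common zero on $\partial U$, we have $a\in\CIc(U)$ once $\supp\chi$ is small. Apply $\sH_p$ to the three factors in turn. By \eqref{eq:nh}, the first contributes $-2c_-\phi_-^2a$, and the second a non-positive term. The contribution of the third vanishes near $\{\phi_+=p=0\}$. Hence
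\begin{equation}\label{eq:symbol}
  c\,a^2\phi_-^2+a\sH_pa\leq e^2
\end{equation}
for some real $e\in\CIc(U)$ with support disjoint from $\Gamma_+\cap\Sigma$.

Let $A,E$ be quantizations of $a,e$, microsupported in $\supp a$, $\supp e$. We have $h^{-1}\im\la APv,Av\ra=\la Gv,v\ra$, where
\[
  G=\frac{A^*AP-P^*A^*A}{2ih}=\frac{i}{2h}[P,A^*A]+\frac{P-P^*}{2ih}A^*A.
\]
The last term is $\cO(h)$, so $G$ has principal symbol $a\sH_pa$. By \eqref{eq:symbol} and the sharp G\aa rding inequality,
\begin{equation}\label{eq:basic}
  c\|AQ_-v\|^2+h^{-1}\im\la APv,Av\ra\leq\|Ev\|^2+Ch\|v\|^2,\qquad v\in\CI(X).
\end{equation}

Away from $K$ we use \eqref{eq:prop}, with $B'=0$, $B'=AQ_-$ and $B'=A$. Together with \eqref{eq:small} it gives, for $B\in\Psih^0(X)$,
\begin{alignat}{2}
  \|Bu\|&\lesssim r&\qquad&\text{if }\WFh'(B)\cap\Gamma_+\cap\Sigma=\emptyset,\label{eq:in}\\
  \|Bu\|&\lesssim r+\|AQ_-u\|&&\text{if }\WFh'(B)\cap K=\emptyset,\label{eq:out}\\
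  \|u\|&\lesssim r+\|Au\|.\label{eq:all}
\end{alignat}
For the last two, note that a backward bicharacteristic in $\Gamma_+\cap\Sigma$ which tends to $K$ enters $\{a>0\}$. If it starts outside $K$, it stays outside $K$, and so $\phi_-\neq0$ when it gets there.

\smallskip
\emph{Step 1: $Q_+u$.} Take $v=Q_+u$ in \eqref{eq:basic}. The right hand side is $\cO(r^2)$, by \eqref{eq:in} and \eqref{eq:small}. By \eqref{eq:nh}, the principal symbol of $h^{-1}A[P,Q_+]$ is $ic_+a\phi_+$. So if $C_+\in\Psih^0(X)$ has principal symbol $c_+$ near $\supp a$, then
\[
  h^{-1}APv=iC_+Av+h^{-1}AQ_+Pu+\cO_{L^2}(h\|u\|)=iC_+Av+\cO_{L^2}(r).
\]
The G\aa rding inequality for $A^*(C_+-c)A$ gives $\re\la C_+Av,Av\ra\geq c\|Av\|^2-Ch\|v\|^2$. Thus \eqref{eq:basic} yields $\|Av\|^2\lesssim r\|Av\|+r^2$, that is,
\begin{equation}\label{eq:plus}
  \|AQ_+u\|\lesssim r.
\end{equation}

\smallskip
\emph{Step 2: the uncertainty principle.} Let $s\in\CIc(U)$ be real and equal to the sign of $\{\phi_+,\phi_-\}$ near $\supp a$, and let $Q'$ be a self-adjoint quantization of $s\phi_-$. By \eqref{eq:nh}, the principal symbol of $A^*(\frac ih[Q_+,Q']-c)A$ is non-negative, so
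\[
  ch\|Au\|^2-Ch^2\|u\|^2\leq\la i[Q_+,Q']Au,Au\ra\leq2\|Q_+Au\|\,\|Q'Au\|.
\]
Here $\|Q_+Au\|\lesssim\|AQ_+u\|+h\|u\|\lesssim r$ by \eqref{eq:plus}, while $\|Q'Au\|\lesssim\|Q_-u\|+h\|u\|\lesssim N$. With \eqref{eq:all} we obtain
\begin{equation}\label{eq:mass}
  h\|u\|^2\lesssim rN+r^2.
\end{equation}

\smallskip
\emph{Step 3: $Q_-u$.} Take $v=u$ in \eqref{eq:basic}. By \eqref{eq:small}, \eqref{eq:in} and \eqref{eq:mass},
\begin{equation}\label{eq:minus}
  \|AQ_-u\|^2\lesssim h^{-1}|\la Pu,A^*Au\ra|+\|Eu\|^2+h\|u\|^2\lesssim rN+r^2.
\end{equation}

\smallskip
Finally, use the parametrix to write $Q_\pm=ZAQ_\pm+SQ_\pm$, and apply \eqref{eq:out} to $SQ_\pm$ and to $Q_0$. This gives
\[
  N^2\lesssim\|AQ_+u\|^2+h\|u\|^2+\|AQ_-u\|^2+r^2,
\]
and \eqref{eq:goal} follows from \eqref{eq:plus}, \eqref{eq:mass} and \eqref{eq:minus}.
\end{proof}

\begin{rmk}
It is noted in \cite{HV} that one can allow non-orientable $\Gamma_\pm$, for which $\phi_\pm$ are defined only up to sign. The same is true here. Cover $K$ by finitely many open sets carrying branches $\phi_{\pm,j}$ with $\{\phi_{+,j},\phi_{-,j}\}>0$, and take real $\psi_j$ supported in these sets with $\sum\psi_j^2=1$ near $K$. Let $Q_\pm$ be the column of self-adjoint quantizations $Q_{\pm,j}$ of $q_{\pm,j}=\psi_j\phi_{\pm,j}$. The function $a$ involves only $\phi_\pm^2$ and is unchanged. If $\phi_{+,j}=\epsilon_{jk}\phi_{+,k}$ on overlaps, with $\epsilon_{jk}=\pm1$, then near $K$
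\[
  \sH_pq_+=-(c_+-M)q_+,\qquad M_{jk}=\epsilon_{jk}(\psi_k\sH_p\psi_j-\psi_j\sH_p\psi_k).
\]
In Step~1 one sums \eqref{eq:basic} over the components of $v$, and $C_+$ has principal symbol $c_+-M$. As $M$ is real and antisymmetric, it changes $\re\la C_+Av,Av\ra$ only by $\cO(h)\|v\|^2$. In Step~2 one uses $\sum_j\frac ih[Q_{+,j},Q_{-,j}]$, whose principal symbol is positive near $K$. The rest of the proof is the same.
\end{rmk}

\end{document}
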